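\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}

\newcommand{\tp}{\operatorname{tp}}
\newcommand{\MM}{\mathfrak{M}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{claim}[lemma]{Claim}
\newtheorem{fact}[lemma]{Fact}
\newtheorem{questions}[lemma]{Questions}

\title{Definable measures and the definable $(p,q)$-theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent
{\small \emph{2020 Mathematics Subject Classification.} 03C45 (Primary), 52A35, 68Q32 (Secondary). \\
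\emph{Key words.} NIP, $(p,q)$-theorem, Keisler measure, honest definition.}

\begin{abstract}
Let $A$ be a model, or any extension base, of a countable NIP theory. We prove that the $A$-definable Keisler measures are comeager among the $A$-invariant ones. We deduce that, if $\varphi(x,b)$ does not fork over a model $M$, then a single $M$-definable measure gives mass $1$ to $\varphi(x,b')$ for all $b'$ in an $M$-definable set containing $b$. This strengthens the definable $(p,q)$-theorem. Both results have versions for NIP formulas in arbitrary theories.

The proof maximizes entropy over finite sets of parameters. A quantitative form of the method shows that a formula of dual VC-dimension $d$ has an honest definition with $O(d^2\log^4 d)$ parameters. Earlier bounds were exponential in $d$.
\end{abstract}

\section{Introduction}

Let $\mathcal{S}$ be a family of nonempty sets. We write $\pi^*_{\mathcal{S}}(n)$ for the largest number of boolean atoms determined by $n$ members of $\mathcal{S}$. For $q\leq p\leq\omega$, the family has the \emph{$(p,q)$-property} if among any $p$ of its members some $q$ have a common point. The following is due to Matou\v{s}ek~\cite{Mat}, building on Alon and Kleitman~\cite{AK}.

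\begin{thmx}[$(p,q)$-theorem]\label{thm:pq}
Let $2\leq q\leq p<\omega$. A family $\mathcal{S}$ with the $(p,q)$-property and $\pi^*_{\mathcal{S}}(n)\in o(n^q)$ is a finite union of subfamilies with the finite intersection property.
\end{thmx}

Chernikov and Simon~\cite{CS} brought this theorem into the study of NIP theories, and posed a problem which amounts to asking whether the subfamilies can be taken definable. The answer is now known. We work in a monster model $U$; further notation is in Section~\ref{sec:notation}.

\begin{thmx}[Definable $(p,q)$-theorem]\label{thm:defpq}
Let $M$ be a model and $\varphi(x,y)$ an NIP $L(M)$-formula. If $\varphi(x,b)$ does not divide over $M$, then there is $\psi(y)\in\tp(b/M)$ such that $\{\varphi(x,b'): b'\in\psi(U)\}$ is consistent.
\end{thmx}

After partial results of Simon~\cite{Sim}, Simon and Starchenko~\cite{SS}, and Boxall and Kestner~\cite{BK}, Kaplan~\cite{Kap} proved Theorem~\ref{thm:defpq} for NIP theories. And\'ujar Guerrero~\cite{AG} proved it in any theory when $\pi^*_\varphi(n)\in o(n^2)$. He needed only the $(\omega,2)$-property, and asked about the $(\omega,q)$-property in general. Boxall, Kestner and Rakotonarivo~\cite{BKR} recently obtained the full statement. Combined with a theorem of Jung and P\'alv\"olgyi~\cite{JP}, their work also settles the $(\omega,q)$ question.

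Theorem~\ref{thm:defpq} gives a definable consistent family, but it does not give a definable object realizing that family. For a class of dp-minimal theories, Simon and Starchenko~\cite{SS} found one: every formula that does not fork over $M$ lies in an $M$-definable type. In other words, definable types are dense among invariant types. Our main result is that for measures such density holds in every countable NIP theory, over every extension base, and that definability is even typical.

\begin{thmx}[Generic definability]\label{thm:generic}
Let $T$ be a countable NIP theory, $A$ an extension base (for instance a model) and $x$ a finite tuple of variables. In the compact space of global $A$-invariant Keisler measures in $x$, the $A$-definable measures form a comeager, and hence dense, subset.
\end{thmx}

It follows that a formula forks over an extension base $A$ exactly when every $A$-definable measure vanishes on it (Corollary~\ref{cor:forking}). Over models we get the following strengthening of Theorem~\ref{thm:defpq}.

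\begin{thmx}[Definable $(p,q)$-theorem with a definable measure]\label{thm:measure}
Let $T$ be a countable NIP theory and $M\models T$. If $\varphi(x,b)$ does not fork over $M$, then there are $\psi(y)\in\tp(b/M)$ and a global $M$-definable measure $\nu$ with $\nu(\varphi(x,b'))=1$ for all $b'\in\psi(U)$.
\end{thmx}

We prove both theorems for any countable set of NIP formulas in an arbitrary theory. This yields the next statement.

\begin{corx}[Definable $(\omega,q)$-theorem with measures]\label{cor:omega}
Let $M$ be any structure, $q\geq2$, and $\varphi(x,y)$ an $L(M)$-formula with the $(\omega,q)$-property and $\pi^*_\varphi(n)\in o(n^q)$. Then there are $L(M)$-formulas $\sigma_1(y),\ldots,\sigma_m(y)$ covering $U^{|y|}$ and $M$-definable $\varphi$-measures $\nu_1,\ldots,\nu_m$ such that $\nu_i(\varphi(x,b))=1$ whenever $b\in\sigma_i(U)$.
\end{corx}

The original use of Theorem~\ref{thm:pq} in~\cite{CS} was to construct uniform honest definitions. A formula $\theta(y,z)$ is an \emph{honest definition} for $\varphi(x,y)$ if, for every $X\subseteq U^{|y|}$ with $|X|\geq2$, every $a\in U^{|x|}$ and every finite $X_0\subseteq X$, some tuple $e$ of elements of $X$ satisfies
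\[
\varphi(a,X_0)\subseteq\theta(X,e)\subseteq\varphi(a,X).
\]
The case $X=X_0$ is uniform definability of types over finite sets, proved for NIP formulas by Eshel and Kaplan~\cite{EK}. Bays, Kaplan and Simon~\cite{BKS} showed that every NIP formula has an honest definition. The number of parameters given by these proofs is exponential in the dual VC-dimension. Our method makes it polynomial.

\begin{thmx}[Polynomial honest definitions]\label{thm:honest}
If $\varphi(x,y)$ has dual VC-dimension at most $d\geq2$, then it has an honest definition whose parameter $e$ consists of $O(d^2\log^4 d)$ elements of $X$. The implied constant is absolute.
\end{thmx}

Counting types shows that $d$ parameters may be needed. The closest earlier result concerns sample compression, where Cai et al.~\cite{Cai} recently improved the exponential bound of Moran and Yehudayoff~\cite{MY} to $O(d^2\log^2d)$. Our argument gives a slightly worse bound for that problem, and we claim nothing new about it; nor have we compared the two proofs. Theorem~\ref{thm:honest} asks for two things that a compression scheme does not provide: the reconstruction must be first-order, and it must be sound on all of the possibly infinite set $X$.

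Both proofs start by choosing a measure and a finite set of parameters so as to nearly maximize entropy, with a fixed charge for each parameter. Adding parameters until a measure cannot be split further is the idea behind Keisler's smooth extensions~\cite{Kei}, and Hrushovski and Pillay~\cite{HP} used a similar argument to find definable invariant measures on groups. Such arguments enlarge the base, whereas we have to stay over $A$. We also use the duality step of~\cite{AK} and averaging over an invariant measure as in~\cite{HP}. The proof of Theorem~\ref{thm:generic} is independent of Theorem~\ref{thm:defpq}. The proof of Theorem~\ref{thm:measure} uses one ingredient of~\cite{Kap,BKR}, quoted as Fact~\ref{fact:kaplan}.

\section{Preliminaries}

\subsection{Notation}\label{sec:notation}

Let $T$ be a complete $L$-theory with monster model $U$, and let $A\subseteq U$ be small. We identify a formula $\varphi(x,y)$ with its family of instances. Its \emph{dual VC-dimension} is the VC-dimension of $\{\varphi(a,U):a\in U^{|x|}\}$. Logarithms are natural, and $H$ denotes Shannon entropy.

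Fix a finite tuple $x$ and a countable nonempty set $\Delta$ of NIP $L(A)$-formulas $\theta(x,y)$, where $y$ may vary. Boolean combinations of NIP formulas are NIP, so we assume that the instances of formulas in $\Delta$ are closed under boolean operations. A \emph{$\Delta$-measure} is a finitely additive probability measure on the algebra of sets $\theta(U,b)$, $\theta\in\Delta$. When $\Delta$ is generated by $\varphi$ we speak of $\varphi$-measures. If $T$ is countable and NIP we may take all $L$-formulas, and then $\Delta$-measures are global Keisler measures.

Let $\MM$ be the compact convex space of $\Delta$-measures, with the topology of pointwise convergence. A measure $\mu$ is \emph{$A$-invariant} if $\mu(\theta(x,b))$ depends only on $\tp(b/A)$ for each $\theta\in\Delta$. It is \emph{$A$-definable} if moreover each map $\tp(b/A)\mapsto\mu(\theta(x,b))$ is continuous. The $A$-invariant measures form a closed subspace $\MM_A$. For $K\subseteq\MM$ and $\Delta_0\subseteq\Delta$, the \emph{$\Delta_0$-diameter} of $K$ is the supremum of $|\mu(D)-\mu'(D)|$ over $\mu,\mu'\in K$ and instances $D$ of formulas in $\Delta_0$.

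Following~\cite{HKP}, call $A$ \emph{amenable} if every type over $A$ in finitely many variables extends to a global $A$-invariant Keisler measure. Models are amenable, as coheirs show. If $T$ is NIP then every extension base, that is, every set $A$ such that no type over $A$ forks over $A$, is amenable~\cite[Proposition 4.7]{HP}.

A \emph{system} $\Sigma$ is a finite list of triples $(\theta_i,\pi_i,\alpha_i)$, where $\theta_i(x,y_i)\in\Delta$, $\pi_i(y_i)$ is a partial type over $A$, and $\alpha_i\in\mathbb{R}$. A \emph{solution} of $\Sigma$ is a measure $\mu\in\MM$ such that
\[
\mu(\theta_i(x,b))\geq\alpha_i\quad\text{for all $i$ and all $b\models\pi_i$}.
\]
We write $\Sigma+\eta$ for the result of adding $\eta$ to every $\alpha_i$. Let $K(\Sigma)$ be the convex set of those $\mu\in\MM_A$ that solve $\Sigma+\eta$ for some $\eta>0$. If every $\pi_i$ is complete then $K(\Sigma)$ is open in $\MM_A$, and such sets form a basis.

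\subsection{Preliminary results}

We use the finite minimax theorem and the following standard facts (see~\cite[Chapter 6]{Guide} and~\cite{BEHW}).

\begin{fact}\label{fact:vc}
Let $\mathcal{F}$ be a family of subsets of a finite probability space, of VC-dimension at most $d\geq1$, and let $0<\eps,\eta\leq1/2$.
\begin{enumerate}[(a)]
\item $\mathcal{F}$ has at most $(n+1)^d$ traces on any $n$ points, and its dual family has VC-dimension less than $2^{d+1}$.
\item For some $n$ depending only on $d,\eps,\eta$, with probability at least $1-\eta$ the empirical measure of $n$ independent random points is within $\eps$ of the true measure on every member of $\mathcal{F}$.
\item For some $n=O((d/\eps)\log(1/\eps))$, with probability at least $1-\eps$ a sample of $n$ independent random points meets every member of $\mathcal{F}$ of measure at least $\eps$.
\end{enumerate}
\end{fact}

The first lemma says that every convex set of measures has a relatively open subset that is uniformly small.

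\begin{lemma}\label{lem:small}
Let $K\subseteq\MM$ be nonempty and convex, $\Delta_0\subseteq\Delta$ finite and $\eps>0$. There are $\mu_0\in K$, a finite set $Z$ of instances of formulas in $\Delta_0$, and $\delta>0$ such that
\[
K'=\{\mu\in K: |\mu(C)-\mu_0(C)|<\delta\text{ for every boolean atom $C$ of $Z$}\}
\]
has $\Delta_0$-diameter at most $\eps$.
\end{lemma}
\begin{proof}
Put $\kappa=\eps/6$, and let $H_\mu(Z)$ be the entropy of the distribution that $\mu$ induces on the atoms of $Z$. By NIP the number of atoms is polynomial in $|Z|$. Hence
\[
s=\sup\{H_\mu(Z)-\kappa|Z| : \mu\in K,\ Z\text{ a finite set of instances of }\Delta_0\}
\]
is finite. Choose $\mu_0$ and $Z$ with $H_{\mu_0}(Z)-\kappa|Z|>s-\kappa$. Take $\delta$ so small that this inequality holds for every $\mu\in K'$, and that $\delta$ times the number of atoms is at most $\kappa$.

Let $\mu,\mu'\in K'$ and let $D$ be an instance of a formula in $\Delta_0$. The measure $\bar\mu=(\mu+\mu')/2$ lies in $K'$, so by definition of $s$
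\[
H_{\bar\mu}(Z\cup\{D\})-H_{\bar\mu}(Z)<2\kappa .
\]
The left side is the average over atoms $C$ of the entropy of $D$ conditioned on $C$. An event of probability $t$ has entropy at least $\min(t,1-t)$. So there is a union of atoms $D'$ with $\bar\mu(D\triangle D')<2\kappa$, and
\[
|\mu(D)-\mu'(D)|\leq\mu(D\triangle D')+\mu'(D\triangle D')+|\mu(D')-\mu'(D')|\leq4\kappa+2\kappa=\eps.\qedhere
\]
\end{proof}

The next lemma replaces partial types by formulas.

\begin{lemma}\label{lem:open}
Suppose that the system $(\theta_i,\pi_i,\alpha_i)_{i}$ has a solution, and let $\eps>0$. Then there are $L(A)$-formulas $\psi_i$, with $\pi_i\vdash\psi_i$, such that $(\theta_i,\psi_i,\alpha_i-\eps)_i$ has a solution.
\end{lemma}
\begin{proof}
For $a\in U^{|x|}$ define $g_a(i,b)=\mathbf{1}[\theta_i(a,b)]-\alpha_i$. There are finitely many $\theta_i$, each NIP. So by Fact~\ref{fact:vc}(b) there is $n$ with the following property. For every finitely supported distribution on pairs $(i,b)$, some $n$-tuple from its support approximates the mean of every $g_a$ to within $\eps/2$.

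Call an $n$-tuple $(i_l,b_l)_{l\leq n}$ \emph{bad} if $\frac1n\sum_l g_a(i_l,b_l)\leq-\eps/2$ for all $a$. For fixed indices $i_l$, this is a first-order condition over $A$ on the $b_l$. No tuple with $b_l\models\pi_{i_l}$ for all $l$ is bad, as we see by integrating against a solution. By compactness there are formulas $\psi_i$ implied by $\pi_i$ such that no tuple with $b_l\in\psi_{i_l}(U)$ for all $l$ is bad.

Suppose $(\theta_i,\psi_i,\alpha_i-\eps)_i$ has no solution. As $\MM$ is compact, finitely many of its inequalities are already unsatisfiable. By the minimax theorem there is a distribution on the corresponding pairs $(i,b)$ under which every $g_a$ has mean less than $-\eps$. An approximating $n$-tuple is then bad, a contradiction.
\end{proof}

\begin{lemma}\label{lem:invariant}
Let $A$ be amenable and let $\Sigma=(\theta_i,\psi_i,\alpha_i)_i$ be a system in which every $\psi_i$ is a formula. If $\Sigma$ has a solution, then it has an $A$-invariant solution.
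\end{lemma}
\begin{proof}
Let $K$ be the set of solutions. It is compact, convex and preserved by $\operatorname{Aut}(U/A)$. Fix $\eps>0$ and finitely many formulas $\chi_j\in\Delta$ and tuples $d_j\equiv_Ad_j'$. By compactness it is enough to find $\mu\in K$ with $|\mu(\chi_j(x,d_j))-\mu(\chi_j(x,d'_j))|\leq4\eps$ for all $j$.

Apply Lemma~\ref{lem:small} to $K$, $\Delta_0=\{\chi_j\}_j$ and $\eps$, and let $e$ list the parameters of $Z$. For $e'\equiv_Ae$, let $K_{e'}$ be the set of $\mu\in K$ that give each atom over $e'$ the mass that $\mu_0$ gives to the corresponding atom over $e$. These sets are conjugate over $A$. Thus each is nonempty, compact, and of $\Delta_0$-diameter at most $\eps$. Put
\[
f_j(e',d)=\max\{\mu(\chi_j(x,d)):\mu\in K_{e'}\}.
\]
This depends only on $\tp(e'd/A)$. We claim that it is upper semicontinuous in that type.

Suppose $f_j(e',d)<r$. By compactness of $\MM$, finitely many inequalities $\mu(\theta_{i_l}(x,b_l))\geq\alpha_{i_l}$ with $b_l\in\psi_{i_l}(U)$, together with the prescribed masses of the atoms over $e'$, already force $\mu(\chi_j(x,d))<r$. Whether they do so depends only on which boolean combinations of the finitely many sets involved are empty. The existence of tuples $b_l\in\psi_{i_l}(U)$ with that same pattern of empty combinations is expressed by a formula in $\tp(e'd/A)$. This proves the claim.

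Let $\tau$ be a global $A$-invariant measure extending $\tp(e/A)$. For each $d$ it induces a regular Borel measure on the space of types over $Ad$, concentrated on the extensions of $\tp(e/A)$. By the claim we may define
\[
I_j(d)=\int f_j(e',d)\,d\tau(e').
\]
Invariance of $\tau$ gives $I_j(d_j)=I_j(d_j')$. Now compute all these integrals on the space of types over $A$ and all the $d_j,d'_j$. The vector of integrals lies in the closed convex hull of the values of the integrand. So there are $e_1,\ldots,e_n\equiv_Ae$ such that $\frac1n\sum_lf_j(e_l,d)$ is within $\eps$ of $I_j(d)$ for all $j$ and $d\in\{d_j,d_j'\}$. Choose $\mu_l\in K_{e_l}$ and let $\mu=\frac1n\sum_l\mu_l\in K$. Then $\mu(\chi_j(x,d_j))$ and $\mu(\chi_j(x,d_j'))$ are both within $2\eps$ of $I_j(d_j)$.
\end{proof}

\section{Proof of the main result}

Theorem~\ref{thm:generic} rests on the following proposition. The point is that an open set of small diameter contains measures that are nearly constant around any prescribed type, so all of its members are nearly continuous everywhere.

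\begin{proposition}\label{prop:step}
Let $A$ be amenable, $\Sigma$ a system with $K(\Sigma)\neq\emptyset$, $\theta(x,y)\in\Delta$ and $\eps>0$. By adding to $\Sigma$ finitely many triples whose partial types are complete, one can obtain a system $\Sigma'$ such that:
\begin{enumerate}[(i)]
\item $K(\Sigma')$ is nonempty and has $\{\theta\}$-diameter at most $\eps$;
\item for every $\mu\in K(\Sigma')$ and $b_0\in U^{|y|}$ there is $\psi\in\tp(b_0/A)$ with
\[
|\mu(\theta(x,b))-\mu(\theta(x,b_0))|\leq2\eps\quad\text{for all }b\in\psi(U).
\]
\end{enumerate}
\end{proposition}
\begin{proof}
Apply Lemma~\ref{lem:small} to $K(\Sigma)$ and $\{\theta\}$. The conditions defining $K'$ are strict lower bounds on the measures of the atoms of $Z$ and of their complements. For invariant measures, each is expressed by one triple, whose partial type is the complete type of the parameters over $A$. Adding these triples gives $\Sigma'$ with $K(\Sigma')=K'$, and (i) holds.

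For (ii), let $\mu$ solve $\Sigma'+\eta$ with $\eta>0$, and put $r=\tp(b_0/A)$ and $\beta=\mu(\theta(x,b_0))$. Then $\mu$ solves the system consisting of $\Sigma'+\eta$, $(\theta,r,\beta)$ and $(\neg\theta,r,1-\beta)$. Apply Lemma~\ref{lem:open} to this system with error $\min(\eps,\eta/2)$, and then Lemma~\ref{lem:invariant}. We obtain $\psi\in r$ and an invariant solution $\mu'$ of $\Sigma'+\eta/2$ such that
\[
|\mu'(\theta(x,b))-\beta|\leq\eps\quad\text{for all }b\in\psi(U).
\]
Both $\mu$ and $\mu'$ lie in $K(\Sigma')$. By (i) they differ by at most $\eps$ on every instance of $\theta$, and (ii) follows.
\end{proof}

\begin{theorem}\label{thm:local}
Let $T$ be any theory and $A$ an amenable set.
\begin{enumerate}[(a)]
\item The $A$-definable $\Delta$-measures are comeager in $\MM_A$, which is nonempty.
\item If a system $\Sigma$ has a solution, then for every $\eps>0$ the system $\Sigma-\eps$ has an $A$-definable solution.
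\end{enumerate}
\end{theorem}
\begin{proof}
(a) Lemma~\ref{lem:invariant} for the empty system shows that $\MM_A\neq\emptyset$. Let $G_{\theta,\eps}$ be the set of $\mu\in\MM_A$ satisfying the conclusion of Proposition~\ref{prop:step}(ii) for all $b_0$. A nonempty basic open set has the form $K(\Sigma)$ with all partial types complete. By the proposition it contains a nonempty open set $K(\Sigma')\subseteq G_{\theta,\eps}$. So $G_{\theta,\eps}$ has dense interior. The definable measures are the intersection of the countably many sets $G_{\theta,1/n}$.

(b) Put $\Sigma_0=\Sigma-\eps$. Lemmas~\ref{lem:open} and~\ref{lem:invariant} give an invariant solution of $\Sigma-\eps/2$, so $K(\Sigma_0)\neq\emptyset$. Apply Proposition~\ref{prop:step} in turn to each pair $(\theta,1/n)$, obtaining systems $\Sigma_0\subseteq\Sigma_1\subseteq\cdots$, and choose $\mu_m\in K(\Sigma_m)$. By (i), for each $\theta$ the sequence $(\mu_m)$ converges uniformly on the instances of $\theta$. The limit $\nu$ is an invariant solution of $\Sigma_0$. By (i) and (ii), for all $\theta$, $n$ and $b_0$, the value $\nu(\theta(x,b))$ stays within $4/n$ of $\nu(\theta(x,b_0))$ on a neighborhood of $\tp(b_0/A)$. Hence $\nu$ is $A$-definable.
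\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
Extension bases in NIP theories are amenable. Apply Theorem~\ref{thm:local}(a) with $\Delta$ the set of all $L$-formulas, and use the Baire category theorem for density.
\end{proof}

With ``invariant'' in place of ``definable'', part (a) of the next corollary is due to Pillay and Stonestrom~\cite{PS}.

\begin{corollary}\label{cor:forking}
Let $T$ be a countable NIP theory.
\begin{enumerate}[(a)]
\item If $A$ is an extension base, then $\varphi(x,b)$ does not fork over $A$ if and only if some $A$-definable measure gives it positive mass.
\item A set $A$ is an extension base if and only if every consistent $L(A)$-formula has positive mass for some $A$-definable measure.
\end{enumerate}
\end{corollary}
\begin{proof}
An $A$-invariant measure vanishes on formulas that divide over $A$, and hence on those that fork. This gives both implications from right to left.

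Let $A$ be an extension base and suppose $\varphi(x,b)$ does not fork over $A$. Take $q\geq2$ with $\pi^*_\varphi(n)\in o(n^q)$. Since $\varphi(x,b)$ does not divide, by compactness its $A$-conjugates have the $(p,q)$-property for some finite $p$. By Theorem~\ref{thm:pq} they are covered by finitely many global types, say $m$. The average of these types solves $(\varphi,\tp(b/A),1/m)$. Theorem~\ref{thm:local}(b) now gives (a). Finally, consistent $L(A)$-formulas do not fork over an extension base $A$, so (b) follows.
\end{proof}

To pass from positive mass to mass $1$ on a whole definable family we need the following. It is \cite[Proposition 3.2]{Kap} for NIP theories, and is established for NIP formulas in \cite[Section 4.1]{BKR}.

\begin{fact}\label{fact:kaplan}
Let $M$ be a model, $\varphi(x,y)$ an NIP $L(M)$-formula, and suppose that $\varphi(x,b)$ does not divide over $M$. There are an NIP $L(M)$-formula $\theta(x,z)$ and a type $r(z)\in S(M)$ such that $\{\theta(x,c):c\models r\}$ is consistent and, for any $b_1,\ldots,b_n\equiv_Mb$, some $c\models r$ satisfies $\theta(U,c)\subseteq\bigcap_i\varphi(U,b_i)$.
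\end{fact}

\begin{theorem}\label{thm:localmeasure}
Let $T$ be any theory, $A=M$ a model and $\varphi\in\Delta$. If $\varphi(x,b)$ does not divide over $M$, then there are $\psi\in\tp(b/M)$ and an $M$-definable $\Delta$-measure giving mass $1$ to $\varphi(x,b')$ for all $b'\in\psi(U)$.
\end{theorem}
\begin{proof}
Take $\theta$ and $r$ from Fact~\ref{fact:kaplan}. Enlarging $\Delta$, we may assume $\theta\in\Delta$. The system $(\theta,r,1)$ has a solution, namely a type. By Theorem~\ref{thm:local}(b) and continuity, there are an $M$-definable measure $\mu$ and a formula $\zeta\in r$ with $\mu(\theta(x,c))>3/4$ for all $c\in\zeta(U)$.

Let $N$ be given by Fact~\ref{fact:vc}(c) for the instances of $\theta$ and $\eps=1/2$. By compactness there is $\psi\in\tp(b/M)$ with the following property. For any $B\subseteq\psi(U)$ with $|B|\leq N$, some $c_B\in\zeta(U)$ satisfies $\theta(U,c_B)\subseteq E_B$, where we write $E_B=\bigcap_{b'\in B}\varphi(U,b')$.

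\begin{claim}\label{claim:half}
$\mu(E_B)\geq1/2$ for every finite $B\subseteq\psi(U)$.
\end{claim}
\begin{proof}[Proof of claim]
Otherwise the complement $D$ of $E_B$ has measure greater than $1/2$. For $B'\subseteq B$ with $|B'|\leq N$ we then have
\[
\mu(\theta(U,c_{B'})\cap D)>\mu(D)-1/4>\mu(D)/2.
\]
Only finitely many sets are involved, so we may apply Fact~\ref{fact:vc}(c) to $\mu$ conditioned on $D$. We get points $a_1,\ldots,a_N\in D$ such that every $\theta(U,c_{B'})$ contains one of them. Choose $b_i\in B$ with $\neg\varphi(a_i,b_i)$, and let $B'=\{b_1,\ldots,b_N\}$. Then $\theta(U,c_{B'})\subseteq E_{B'}$ contains no $a_i$, a contradiction.
\end{proof}

For a set $D$ in the algebra, define $\mu^*(D)=\inf_B\mu(D\cap E_B)$, with $B$ ranging over the finite subsets of $\psi(U)$. This is a limit along a directed set, so $\mu^*$ is finitely additive. It vanishes on $\neg\varphi(x,b')$ for $b'\in\psi(U)$, and its total mass $m$ is at least $1/2$ by Claim~\ref{claim:half}.

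It remains to see that $\mu^*/m$ is $M$-definable. Given $\eta>0$, choose $B_0$ with $\mu(E_{B_0})\leq m+\eta$, and let $n=|B_0|$. By additivity, $\mu(D\cap E_{B_0})\leq\mu^*(D)+\eta$ for every $D$. Therefore, for $\chi\in\Delta$ and all $d$, the value $\mu^*(\chi(x,d))$ is within $\eta$ of
\[
\inf_{b_1,\ldots,b_n\in\psi(U)}\ \mu\Big(\chi(x,d)\wedge\bigwedge_{i\leq n}\varphi(x,b_i)\Big).
\]
Since $\mu$ is $M$-definable and $\psi$ is over $M$, this infimum is a continuous function of $\tp(d/M)$. So $\mu^*(\chi(x,d))$ is a uniform limit of such functions.
\end{proof}

Theorem~\ref{thm:measure} is the case where $\Delta$ consists of all $L$-formulas.

\begin{proof}[Proof of Corollary~\ref{cor:omega}]
By Matou\v{s}ek's fractional Helly theorem~\cite{Mat}, for each $\alpha>0$ there is $\beta>0$ such that, if an $\alpha$-fraction of the $q$-element subfamilies of a finite family of instances of $\varphi$ intersect, then a $\beta$-fraction of that family has a common point. By \cite[Theorem 4]{JP}, a $q$-uniform hypergraph with this fractional Helly property and arbitrarily large finite independent sets has an infinite independent set. Hence $\varphi$ has the $(p,q)$-property in $M$ for some finite $p$, and so also in $U$. By Theorem~\ref{thm:pq} and the pigeonhole principle, no instance of $\varphi$ divides over $M$. Apply Theorem~\ref{thm:localmeasure} to each instance, and use compactness of the space of types over $M$.
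\end{proof}

\section{Honest definitions}

Let $\CC\subseteq\{0,1\}^X$. Say that $Q\subseteq X$ \emph{determines $h\in\CC$ at $y$} if every $h'\in\CC$ with $h'|_Q=h|_Q$ satisfies $h'(y)=h(y)$. We derive Theorem~\ref{thm:honest} from the following.

\begin{proposition}\label{prop:atoms}
For $d\geq2$ there is $k=O(d^2\log^4d)$ with the following property. Let $X$ be a nonempty set, $\CC\subseteq\{0,1\}^X$ a closed set of VC-dimension at most $d$, $c\in\CC$, and $X_0\subseteq X$ finite. Then there are $Q\subseteq X$ with $|Q|\leq k$ and a finitely supported distribution $\rho$ on $\CC$ such that, for $h\sim\rho$:
\begin{enumerate}[(i)]
\item $\PP(h(y)\neq c(y))\leq1/10$ for every $y\in X$;
\item $\PP(Q\text{ determines $h$ at }y)\geq9/10$ for every $y\in X_0$.
\end{enumerate}
\end{proposition}
\begin{proof}
For a large absolute constant $C$, put
\[
\lambda=Cd\log d,\qquad J=\lceil100\lambda\rceil,\qquad \ell=\log(100J),\qquad\kappa=\frac1{1000\lambda\ell^2}.
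\]
For finite $Z\subseteq X$ and a finitely supported distribution $\rho$ on $\CC$ define, with $h\sim\rho$,
\[
F(Z,\rho)=H(h|_Z)-\lambda\sup_{y\in X}\PP(h(y)\neq c(y))-\kappa|Z|.
\]
By Fact~\ref{fact:vc}(a), $H(h|_Z)\leq d\log(|Z|+1)$, so $F$ is bounded above. Also $F=0$ when $Z=\emptyset$ and $\rho$ is the point mass at $c$. Fix $Z$ and $\rho$ with $F(Z,\rho)\geq\max(0,\sup F-\kappa)$.

From $\kappa|Z|\leq d\log(|Z|+1)$ we get $\log(|Z|+1)=O(\log\lambda)$, with a constant independent of $C$. Thus the supremum in $F(Z,\rho)$ is $O(d\log\lambda/\lambda)$, and (i) holds once $C$ is large enough. Moreover $|Z|=O(d^2\log^4d)$. We shall obtain $Q$ by enlarging $Z$.

From now on $h$ ranges over the support of $\rho$, and has law $\rho$ when random. A \emph{modification} of $h$ is a set $\{y:h'(y)\neq h(y)\}$, where $h'\in\CC$ and $h'|_Z=h|_Z$.

\begin{claim}\label{claim:kraft}
For each $h$ let $\mathcal{D}_h$ be a finite family of modifications of $h$, containing $\emptyset$. For every finite $W\subseteq X$ there is a finitely supported distribution $\nu_W$ on $X$ such that $\EE_h\log S_W(h)\leq\kappa(|W|+1)$, where
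\[
S_W(h)=\sum_{t}\max\{e^{-\lambda\nu_W(D)}:D\in\mathcal{D}_h,\ D\cap W=t\}
\]
and $t$ runs over the traces of $\mathcal{D}_h$ on $W$.
\end{claim}
\begin{proof}[Proof of claim]
Choose $D\in\mathcal{D}_h$ according to any distribution depending on $h$. Let $h'$ be $h$ with its values on $D$ reversed, and let $\rho'$ be the law of $h'$. Since $h'|_Z=h|_Z$,
\[
H(h'|_{Z\cup W})\geq H(h|_Z)+H(D\cap W\mid h).
\]
Comparing with $F(Z\cup W,\rho')\leq F(Z,\rho)+\kappa$ gives
\[
H(D\cap W\mid h)-\lambda\sup_y\PP(y\in D)\leq\kappa(|W|+1).
\]
The left side is the minimum of $H(D\cap W\mid h)-\lambda\EE\,\nu(D)$ over distributions $\nu$ on a fixed finite subset of $X$, one that represents all patterns of membership in the sets of $\bigcup_h\mathcal{D}_h$. This expression is linear in $\nu$ and concave in the conditional laws of $D$. By the minimax theorem, a single $\nu=\nu_W$ keeps it at most $\kappa(|W|+1)$ for all choices of these laws. Its maximum over the laws is $\EE_h\log S_W(h)$. This is attained by using, for each trace $t$, a set $D$ of least $\nu_W$-measure, with probability proportional to $e^{-\lambda\nu_W(D)}$.
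\end{proof}

\begin{claim}\label{claim:sparse}
There do not exist a finite set $\Xi$, points $y_\xi\in X$ and modifications $D(h,\xi)$ of $h$ such that, for $\xi$ uniform in $\Xi$ and independent of $h$,
\begin{equation}\label{eq:sparse}
\PP(y_\xi\in D(h,\xi))\geq1/10\quad\text{and}\quad\PP(y\in D(h,\xi))\leq\kappa\ \text{ for all }y\in X.
\end{equation}
\end{claim}
\begin{proof}[Proof of claim]
Suppose they do. Fix distributions $\nu_W$ given by Claim~\ref{claim:kraft} for $\mathcal{D}_h=\{D(h,\xi):\xi\in\Xi\}\cup\{\emptyset\}$. We build small random sets that meet many modifications at once, doubling their number at each step.

For each map $\sigma:\{0,1\}^j\to\Xi$ we define a random finite set $Y_j(\sigma)\subseteq X$ by recursion on $j$. If $j=0$, then $\sigma$ is an element $\xi$ of $\Xi$ and $Y_0(\sigma)=\{y_\xi\}$. Let $j\geq1$. For $s\leq j$ and $\epsilon\in\{0,1\}$, restrict $\sigma$ to the facet $\{i:i_s=\epsilon\}$, and let $Y^{s,\epsilon}$ be a copy of $Y_{j-1}$ for this restriction. These $2j$ copies are independent given $\sigma$. Let $W$ be their union. Put each $y\in X$ into $Y_j(\sigma)$ independently with probability
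\[
1-\exp(-3\ell\lambda\nu_W(y)/j).
\]
Then $\EE|Y_j(\sigma)|\leq m_j$, where $m_0=1$ and $m_j=3\ell\lambda/j$.

Now take $\sigma$ and $i\in\{0,1\}^j$ uniformly at random and $h\sim\rho$, all independent. Write $D_i=D(h,\sigma(i))$ and $u_j=\PP(D_i\cap Y_j(\sigma)\neq\emptyset)$. Thus $u_0\geq1/10$. For $j\geq1$ put
\[
a_i=\lambda\nu_W(D_i),\qquad v_j=\EE\min(1,3a_i/j).
\]
Since $1-e^{-\ell v}\geq\min(1,v)-e^{-\ell}$ for $v\geq0$, we have
\begin{equation}\label{eq:uv}
u_j=\EE\,(1-e^{-3\ell a_i/j})\geq v_j-e^{-\ell}.
\end{equation}

We bound $v_j$ from below. Let $I^+_s$ and $I^-_s$ be the indicators that $D_i$ meets $Y^{s,i_s}$ and $Y^{s,1-i_s}$, respectively. Then $\EE I_s^+=u_{j-1}$. Given $i$, the pair $(h,\sigma(i))$ is independent of $Y^{s,1-i_s}$, so~\eqref{eq:sparse} gives $\EE I_s^-\leq\kappa m_{j-1}$. Let
\[
R_i=\prod_{s\leq j}\Big(1+\tfrac12(I_s^+-I_s^-)\Big),\quad\text{so that}\quad 3\log R_i\geq\sum_{s\leq j}(I_s^+-3I_s^-).
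\]

Fix $h$, $\sigma$ and the sets $Y^{s,\epsilon}$. For $t\subseteq W$, let $R_i(t)$ be the same product computed with $t$ in place of $D_i$, so that $R_i=R_i(D_i\cap W)$. The two values of its $s$-th factor, for $i_s=0$ and $i_s=1$, add up to $2$. Hence $\sum_iR_i(t)=2^j$. Grouping the indices $i$ by the trace $D_i\cap W$, and noting that the empty trace contributes $1$ to $S_W(h)$, we obtain
\[
2^{-j}\sum_{i:\,D_i\cap W\neq\emptyset}R_ie^{-a_i}\leq S_W(h)-1.
\]
Put $g_i=\max(0,\log R_i-a_i)$. If $D_i\cap W=\emptyset$ then $R_i=1$ and $g_i=0$. In all cases $g_i\leq\log(1+R_ie^{-a_i})$. By concavity of the logarithm, $2^{-j}\sum_ig_i\leq\log S_W(h)$. Since $h$ is independent of $W$, Claim~\ref{claim:kraft} yields
\[
\EE g_i\leq\kappa(\EE|W|+1)\leq\kappa(2jm_{j-1}+1).
\]

The quantity $\frac1j\big(\sum_s(I_s^+-3I_s^-)-3g_i\big)$ is at most $3a_i/j$ and at most $1$. Taking expectations,
\begin{equation}\label{eq:vu}
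v_j\geq u_{j-1}-9\kappa m_{j-1}-3\kappa/j.
\end{equation}
We have $\sum_{j\leq J}1/j\leq\ell$, and so $\sum_{j<J}m_j\leq1+3\lambda\ell^2$. Iterating~\eqref{eq:uv} and~\eqref{eq:vu},
\[
v_J\geq\tfrac1{10}-\kappa(9+27\lambda\ell^2+3\ell)-Je^{-\ell}\geq0.1-0.039-0.01>0.05.
\]
But $a_i\leq\lambda$, so $v_J\leq3\lambda/J\leq0.03$, a contradiction.
\end{proof}

Let $N=O((d/\kappa)\log(1/\kappa))=O(d^2\log^4d)$ be given by Fact~\ref{fact:vc}(c) for $\eps=\kappa/4$. We show that (ii) holds for $Q=Z\cup P$, for some $P\subseteq X$ with $|P|\leq N$. Suppose not. Then for each such $P$ there is $y_P\in X_0$ such that, with probability at least $1/10$, $h$ has a modification that contains $y_P$ and is disjoint from $P$. Let $D(h,P)$ be such a modification if there is one, and $\emptyset$ otherwise.

Fix a finite nonempty $B\subseteq X$, and let $\nu$ be a distribution on $B$. For each $h$, the modifications of $h$ form a family of VC-dimension at most $d$. By Fact~\ref{fact:vc}(c) and averaging, there is $P\subseteq B$ with $|P|\leq N$ such that, for all $h$ outside a set of probability $\kappa/4$, the set $P$ meets every modification of $h$ of $\nu$-measure at least $\kappa/4$. For this $P$ we have $\EE_h\nu(D(h,P))\leq\kappa/2$. By the minimax theorem there is a random $P$, independent of $h$, with $\PP(y\in D(h,P))\leq\kappa/2$ for all $y\in B$.

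For fixed $h$, the sets $\{P:y\in D(h,P)\}$, $y\in B$, form a family of VC-dimension less than $2^{d+1}$. Apply Fact~\ref{fact:vc}(b) for all $h$ simultaneously. We get $P_1,\ldots,P_n$ such that $\Xi=\{1,\ldots,n\}$, the points $y_{P_\xi}$ and the modifications $D(h,P_\xi)$ satisfy~\eqref{eq:sparse}, with its second condition restricted to $y\in B$. Here $n$ depends on $d$, $\kappa$ and the size of the support of $\rho$, but not on $B$.

These data consist of $n$ elements of the finite set $X_0$ and a fixed number of elements of the compact space $\CC$, and the conditions on them are closed. Letting $B$ grow, compactness gives data satisfying~\eqref{eq:sparse} for all $y\in X$. This contradicts Claim~\ref{claim:sparse}.
\end{proof}

It remains to encode $\rho$ with few parameters. For this we use the weighted majority algorithm of Littlestone and Warmuth~\cite{LW}.

\begin{proof}[Proof of Theorem~\ref{thm:honest}]
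Given $X$, $a$ and $X_0$, let $\CC\subseteq\{0,1\}^X$ be the closed set of complete $\varphi$-types over $X$, and let $c$ be that of $a$. Take $k$, $Q$ and $\rho$ from Proposition~\ref{prop:atoms}. Let $(e_1,\ldots,e_k)$ be a tuple from $X$ that includes all of $Q$. A \emph{cell} is a consistent conjunction $t(x)$ of the form $\bigwedge_{i\leq k}\pm\varphi(x,e_i)$. There are at most $2^k$ cells, and $\rho$ induces a distribution on them. Say that $t$ \emph{forces} $y$ if $U\models\forall x\,(t(x)\to\varphi(x,y))$.

Call $y\in X$ a \emph{test} if $c(y)=0$ or $y\in X_0$. A cell \emph{errs} at a test $y$ if it forces $y$ and $c(y)=0$, or does not force $y$ and $c(y)=1$. By (i) and (ii), the cells that err at any given test have probability at most $1/5$.

Give every cell weight $1$. As long as there is a test at which the erring cells carry at least half of the total weight, record that test and halve their weights. After $r$ rounds the total weight is at most $(3/4)^r2^k$. By averaging over $\rho$, some cell has erred in at most $r/5$ rounds, so $2^{-r/5}\leq(3/4)^r2^k$. Hence the process stops after $r\leq5k$ rounds, with recorded tests $y_1,\ldots,y_r$.

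Let $\theta(y)$ say that the cells forcing $y$ carry more than half of the final weight. As the process has stopped, $\theta$ holds on $\varphi(a,X_0)$ and fails on $X\setminus\varphi(a,X)$. The truth value of $\theta(y)$ is a fixed boolean function of the following data: which sign patterns on $e_1,\ldots,e_k$ are consistent, which of them force each of $y,y_1,\ldots,y_r$, the number $r$, and the values $c(y_1),\ldots,c(y_r)$. The first two items are first-order. The last two amount to $O(k)$ bits, and since $|X|\geq2$ each bit can be coded by whether two further parameters are equal. So $\theta$ is an instance of one formula, depending only on $\varphi$ and $d$, with $O(k)$ parameters from $X$.
\end{proof}

The following problems remain open.

\begin{questions}
\quad
\begin{enumerate}[(1)]
\item \emph{Uncountable languages:} Are the $M$-definable global measures dense among the $M$-invariant ones in every NIP theory? Theorem~\ref{thm:local} treats only countably many formulas at a time.
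\item \emph{Linear honest definitions:} Can the number of parameters in Theorem~\ref{thm:honest} be reduced to $O(d)$? A positive answer would imply the sample compression conjecture.
\end{enumerate}
\end{questions}

\end{document}
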